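# Long-time stability of dipolar bosons after a super-Tonks-Girardeau quench at arbitrary filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional bosons with strong contact repulsion $g$ can survive a sudden switch to the attraction $-g$, forming a super-Tonks-Girardeau (sTG) gas. Simulations of five and six dipolar bosons in an optical lattice found this behavior only at unit filling and for very weak dipolar forces. We treat the same continuum Hamiltonian analytically and prove that both restrictions disappear at large $g$. For every particle number, filling, lattice depth and dipolar strength, we obtain the exact $1/g^2$ term of the autocorrelation function. The initial state survives for times $t\ll g^2$ at every large coupling, and for $t\ll g^6$ at most couplings. For up to eight bosons it survives *for all times* at most couplings. For up to six, the couplings at which the autocorrelation function ever drops by a prescribed amount have finite total measure. Exceptional couplings cannot be excluded in general, since we also prove that generic potentials produce a resonant collapse at arbitrarily large $g$.

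## I. Introduction

Strongly repulsive bosons in one dimension form a Tonks-Girardeau (TG) gas [1]. Reversing the sign of the interaction turns it into the sTG gas, a long-lived state far above the attractive ground state [2,3]. This gas has been realized with cesium [4], where recent lifetimes reach seconds [5]. In dysprosium, its stability depends on the dipole-dipole interaction (DDI) [6].

Without a trap or DDI, the Bethe ansatz explains the stability [3,7]. Trapped gases have been studied through exact two-body solutions, trial functions and numerics [8,9]. Once integrability is broken, the gas can hybridize with excited bound states of the same energy, as Chen and Cui showed for three dipolar atoms [10]. In the extended Bose-Hubbard model, weakly self-bound states evaporate after the quench [11].

The closest work is that of Molignini and Chakrabarti [12], who simulated the quench in a continuum optical lattice at one contact strength. They concluded that only unit-filled Mott states with very weak DDI are stable. Cluster states and doubly filled states collapsed, the latter even without DDI.

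Mathematically, the quench is a Robin boundary problem with a large parameter. Eigenvalue expansions are known for the repulsive sign [13]. For the attractive sign, Cakoni, Chaulet and Haddar identified Dirichlet eigenpairs as the only accumulation points of Robin eigenpairs, and expanded the sequences that accumulate [14]. We know of no earlier proof of all-time stability for a nonintegrable continuum sTG quench.

Our work supplies one for the Hamiltonian and particle numbers of Ref. [12], together with lifetime bounds for every particle number. No assumption is made on the filling, on the sign or size of the DDI, or on whether the initial state is a Mott state or a cluster. The main obstacle is the absence of a gap, because infinitely many bound-state levels sweep through the energy of the gas as $g$ grows. We overcome it by averaging over $g$.

Section II defines the model and Sec. III introduces our tools. Sections IV and V present the results for finite and infinite times, and Sec. VI concludes. The appendices prove the technical estimates.

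## II. System and protocol

We consider $N\ge2$ bosons between hard walls at $0$ and $L$. With $\hbar=m=1$, the Hamiltonian at contact coupling $s$ is

$$
H_s=-\frac12\sum_j\partial_j^2+U+s\sum_{i<j}\delta(x_i-x_j),\qquad
U=\sum_jV(x_j)+\sum_{i<j}W(|x_i-x_j|). \tag{1}
$$

Bose symmetry lets us work on $\Omega=\{0<x_1<\dots<x_N<L\}$. Our only assumption is that $U$ is real and belongs to $C^3(\overline\Omega)$. This covers the sinusoidal lattice and the DDI $W(r)=g_d/(r^3+\alpha)$, $\alpha>0$, of Ref. [12], for any depth $V_0$, number of sites and $g_d$.

The system starts in the normalized ground state $\Psi_g$ of $H_g$ with $g>0$, and evolves under $H=H_{-g}$. We monitor the autocorrelation function

$$
\mathcal F_g(t)=|\langle\Psi_g,e^{-itH}\Psi_g\rangle|^2
$$

and its infinite-time average $\overline{\mathcal F}_g$.

Throughout, $N$, $L$ and $U$ are fixed and $g$ is sufficiently large. Constants, including those in $O(\cdot)$, depend only on $N$, $L$ and $U$. A statement holds for *most couplings* if the fraction of $g\in[A,2A]$ for which it fails tends to zero as $A\to\infty$.

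## III. Methods

Let $\Sigma$ be the union of the contact faces $\Sigma_j=\{x_j=x_{j+1}\}$ of $\Omega$. On $\Sigma_j$ we write $D=\partial_{j+1}-\partial_j$, and we set

$$
\langle v,u\rangle_\Sigma=\frac12\sum_j\int_{\Sigma_j}\bar v\,u\prod_{i\ne j}dx_i .
$$

Let $\mathcal V$ be the space of $H^1(\Omega)$ functions that vanish at the walls, with norm $\|v\|_1^2=\|v\|^2+\|\nabla v\|^2$. The operator $H_s$ is defined by the form

$$
q_s(v,u)=\int_\Omega\Big(\tfrac12\nabla\bar v\cdot\nabla u+U\bar vu\Big)+s\langle v,u\rangle_\Sigma
$$

on $\mathcal V$, and its spectrum is discrete. With $h=-\frac12\Delta+U$, Green's formula reads

$$
q_0(v,u)=\langle v,hu\rangle-\langle v,Du\rangle_\Sigma,\qquad v\in\mathcal V,\ u\in H^2(\Omega). \tag{2}
$$

We also use the trace inequality and its consequence for bounded real $E$,

$$
\|v\|_\Sigma^2\le C\|v\|\|v\|_1,\qquad
\|v\|_1^2\le4(q_{-g}-E)(v,v)+Cg^2\|v\|^2. \tag{3}
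$$

The TG Hamiltonian $H_\infty$ is $h$ with Dirichlet conditions on all of $\partial\Omega$. It has real orthonormal eigenfunctions $\phi_n$ with energies $E_0<E_1\le\cdots$. Our results involve the quantities

$$
\omega_n=E_n-E_0,\qquad K_n=\langle D\phi_n,D\phi_0\rangle_\Sigma,\qquad
\chi=\sum_{n\ge1}\frac{K_n^2}{\omega_n^2}. \tag{4}
$$

Up to sign, the $K_n$ are the matrix elements of the known $1/g$ interaction between the dual fermions [15].

Our basic tool is a trial state that works for both signs of the coupling. Let $\mathcal V_\perp=\{v\in\mathcal V:\langle\phi_0,v\rangle=0\}$. Appendix A constructs real functions $u_1,u_2,u_3\in\mathcal V_\perp$ such that $\Phi_\lambda=\phi_0+\lambda u_1+\lambda^2u_2+\lambda^3u_3$ obeys

$$
\big(q_{1/\lambda}-e(\lambda)\big)(v,\Phi_\lambda)=\lambda^3\langle v,\ell_\lambda\rangle\quad(v\in\mathcal V),
\qquad \langle\Phi_{\bar\lambda},\ell_\lambda\rangle=0. \tag{5}
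$$

The energy $e(\lambda)$ and the functional $\ell_\lambda\in\mathcal V^*$ are analytic near $\lambda=0$ and real for real $\lambda$, with $e(0)=E_0$. Moreover,

$$
u_1=\sum_{n\ge1}\frac{K_n}{\omega_n}\phi_n,\qquad 0<\chi=\|u_1\|^2<\infty. \tag{6}
$$

Appendix B shows that, as $g\to\infty$,

$$
\Psi_g=\phi_0+u_1/g+O(g^{-2}),\qquad e^{-itH}\to e^{-itH_\infty}\ \text{strongly}. \tag{7}
$$

From now on $\Phi=\Phi_{-1/g}$ and $e=e(-1/g)$. For any real $E$, put $\mathcal U=e^{-it(H-E)}$ and $d_E(t)=\|(\mathcal U-1)\Phi\|$. Then, uniformly in $t$ and $E$,

$$
\sqrt{1-\mathcal F_g(t)}=\frac2g\|(\mathcal U-1)u_1\|+O\big(d_E(t)+g^{-2}\big). \tag{8}
$$

To see this, note that the left side is the norm of the component of $(\mathcal U-1)\Psi_g$ orthogonal to $\Psi_g$. Equation (7) gives $\Psi_g=\Phi+2u_1/g+O(g^{-2})$. The parallel component is absorbed in the error, because

$$
\langle\Psi_g,(\mathcal U-1)u_1\rangle=\langle(\mathcal U^\dagger-1)\Phi,u_1\rangle+O(g^{-1})=O(d_E+g^{-1}).
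$$

The first term in Eq. (8) never exceeds $4\sqrt\chi/g$. Stability therefore reduces to bounding $d_E$.

## IV. Results for finite times

The results of this section hold for every $N$.

### A. Autocorrelation function

*For all large $g$ and all $t$,*

$$
\sqrt{1-\mathcal F_g(t)}\le\frac{4\sqrt\chi}{g}+C\,\frac{1+|t|}{g^2}. \tag{9}
$$

*At each fixed time,*

$$
\lim_{g\to\infty}g^2\,[1-\mathcal F_g(t)]=16\sum_{n\ge1}\frac{K_n^2}{\omega_n^2}\sin^2\frac{\omega_nt}{2}. \tag{10}
$$

To prove this, let $f(x)=(e^{itx}-1)/x$ and $v=f(H-e)b$ with $\|b\|=1$. The spectral theorem gives $\|v\|\le|t|$ and $|(q_{-g}-e)(v,v)|\le2|t|$. By Eq. (3), $\|v\|_1\le Cg(1+|t|)$. Equation (5) then yields

$$
|\langle b,(e^{-it(H-e)}-1)\Phi\rangle|=|(q_{-g}-e)(v,\Phi)|\le Cg^{-3}\|v\|_1 .
$$

Thus $d_e(t)\le C(1+|t|)/g^2$, and Eq. (8) gives Eq. (9). Taking the limit in Eq. (8) with the help of Eqs. (6) and (7) gives Eq. (10).

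At leading order the quench therefore excites only a bounded beating at the TG frequencies. The filling and the DDI set its amplitudes and frequencies, but cannot cause a collapse while $t\ll g^2$.

### B. Lifetime at typical couplings

Equation (9) allows for an exact resonance with a bound state. Most couplings do much better. Let $P_A(T,\varepsilon)$ be the fraction of $g\in[A,2A]$ for which

$$
\sup_{|t|\le T}\sqrt{1-\mathcal F_g(t)}>\frac{4\sqrt\chi}{g}+\varepsilon .
$$

*For large $A$, all $T>0$ and $\varepsilon\ge CA^{-2}$,*

$$
P_A(T,\varepsilon)\le\frac{C\,T}{\varepsilon^2A^6}. \tag{11}
$$

In particular, at most couplings the state survives throughout any time interval of length $o(g^6)$.

The proof uses the quantity

$$
b_\eta(g)=\big\|\min(1,|H-e|/\eta)\,\Phi\big\|,
$$

which controls the weight of $\Phi$ outside the window $|H-e|<\eta$. Appendix C shows that, for all $\eta,\varepsilon>0$,

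$$
\frac1A\big|\{g\in[A,2A]:b_\eta(g)>\varepsilon\}\big|\le\frac{C}{\eta\,\varepsilon^2A^6}. \tag{12}
$$

For $\eta=1/T$ and $|t|\le T$ we have $|e^{-itx}-1|\le2\min(1,|x|/\eta)$, so $d_e(t)\le2b_\eta$. Equations (8) and (12) now give Eq. (11).

### C. Density and correlations

The trace distance between the initial and evolved states equals $\sqrt{1-\mathcal F_g(t)}$, and partial traces cannot increase it. All upper bounds in this section and the next therefore also control the normalized density and the unit-trace reduced density matrices of every order.

## V. Results for infinite times

### A. Permanent stability

*For large $A$ and $\varepsilon\ge CA^{-2}$,*

$$
P_A(\infty,\varepsilon)\le C\,\varepsilon^{-1}A^{(N-9)/2}. \tag{13}
$$

*Furthermore, at any filling and dipolar strength:*

1. *For $N\le8$, $\inf_t\mathcal F_g(t)\to1$ as $g\to\infty$ along a set containing most couplings.*
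2. *For $N\le6$ and any $\varepsilon>0$, the set $\{g>0:\inf_t\mathcal F_g(t)<1-\varepsilon\}$ has finite Lebesgue measure.*
3. *For $N\le6$, along a set containing most couplings,*

$$
\sup_t\,[1-\mathcal F_g(t)]\le\frac{16\chi+o(1)}{g^2},\qquad
1-\overline{\mathcal F}_g=\frac{8\chi+o(1)}{g^2}. \tag{14}
$$

Since $\chi>0$, the order $g^{-2}$ is optimal. All three statements apply to both systems of Ref. [12].

For the proof, let $H^\perp$ be the operator of the form $q_{-g}$ restricted to $\mathcal V_\perp$. Appendix D shows that, for small $\eta$,

$$
\frac1A\big|\{g\in[A,2A]:\operatorname{dist}(e,\operatorname{spec}H^\perp)<\eta\}\big|\le C\eta A^{N-3}. \tag{15}
$$

Take $g$ outside this set. Since $\mathcal V_\perp$ has codimension one, the eigenvalues of $H$ and $H^\perp$ interlace. Hence $H$ has at most one eigenvalue in $(e-\eta,e+\eta)$. Call it $E$, or set $E=e$ if there is none. The component of $\Phi$ inside the window is then invariant under $\mathcal U$, so

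$$
d_E(t)\le2b_\eta\quad\text{for all }t .
$$

Choose $\eta=A^{-(N+3)/2}/\varepsilon$, which is $O(A^{-1/2})$. The right sides of Eqs. (12) and (15) both become $C\varepsilon^{-1}A^{(N-9)/2}$. For all remaining couplings $\sup_td_E\le2\varepsilon$. After rescaling $\varepsilon$ by a constant, Eq. (8) proves Eq. (13).

Now let $A$ run over powers of two. Statement 1 follows with $\varepsilon=A^{-1/4}$. At fixed $\varepsilon$, the excluded length in $[A,2A]$ is $O(A^{(N-7)/2})$. This is summable for $N\le6$, which proves statement 2.

For statement 3, take $\varepsilon=A^{-5/4}$. The excluded fraction is $O(A^{-1/4})$. For the other couplings, Eq. (8) gives, uniformly in time,

$$
g^2[1-\mathcal F_g(t)]=4\|(\mathcal U-1)u_1\|^2+o(1).
$$

The main term is at most $16\chi$. Its time average is $8\chi-8\sigma_g(\{E\})$, where $\sigma_g$ is the spectral measure of $u_1$ for $H$. By Eq. (7), $\sigma_g$ converges weakly to a measure supported in $[E_1,\infty)$. Since $E\to E_0$, we get $\sigma_g(\{E\})\to0$, and Eq. (14) follows.

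### B. Resonant collapse

*Suppose that the levels of $H_{-g}$ are nondegenerate for all large $g$. Then there are couplings $g_k\to\infty$ with $\overline{\mathcal F}_{g_k}\le1/2$. For every $N\ge2$, the hypothesis holds for a residual, hence dense, set of $U\in C^3(\overline\Omega)$.*

Let $p_n(g)$ be the weight of $\Psi_g$ on the $n$th eigenvector of $H_{-g}$. Nondegeneracy makes $S_k(g)=\sum_{n\le k}p_n(g)$ continuous. Given a large $A$, choose $k$ with $S_k(A)>1/2$.

As $g\to\infty$, the lowest $k$ levels tend to $-\infty$. This follows from the min-max principle on a $k$-dimensional subspace where $\|\cdot\|_\Sigma$ is a norm. Meanwhile Eq. (7) shows that the spectral weight of $\Psi_g$ concentrates at $E_0$. Thus $S_k(g)\to0$, and $S_k(g)=1/2$ at some $g>A$. There every $p_n\le1/2$, so $\overline{\mathcal F}_g=\sum_np_n^2\le1/2$.

Appendix E proves the genericity claim. It allows general $N$-body potentials, and shows that exceptional couplings are unavoidable under our assumptions. We do not prove that they occur for the particular potential of Ref. [12].

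### C. Comparison with simulations

Our results do not contradict the data of Ref. [12], which were obtained at $g=10$ and $V_0=100$ with unit lattice spacing. A harmonic estimate, which is not part of the proofs, suggests why filling mattered there.

For isolated wells of frequency $\omega$ without DDI, a singly occupied well contributes nothing to $\chi$. A doubly occupied one contributes about $2.2\,\omega$ (Appendix F). With $\omega=\pi\sqrt{2V_0}\approx44$ and three such wells, $\chi\approx290$. Then $8\chi/g^2\approx23$ at $g=10$, far outside the asymptotic regime. Within this estimate, Eq. (14) predicts a mean autocorrelation of about $0.9$ at double filling once $g\approx150$.

## VI. Conclusions

We have proved that neither unit filling nor a weak DDI is needed for a stable sTG quench. At strong contact coupling, the ground state of the dipolar lattice gas responds with oscillations of order $\chi/g^2$. For the five- and six-particle systems of Ref. [12], this remains true forever at most couplings. The instabilities seen there are therefore effects of finite contact strength, and $\sqrt\chi$ is the scale that $g$ must exceed to suppress the leading response.

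Several questions remain open. Our constants are not uniform in system size, so the results do not address the thermodynamic limit or the evaporation found in Ref. [11]. We do not claim that the lifetime exponents 2 and 6, or the threshold $N=8$, are optimal. Appendices C and D would apply to a trial state of higher order, which offers a direct route to improving all three.

## Appendix A: Construction of the trial state

The construction follows the hard-rod picture of the sTG gas [2,8]. Its third-order correction is modeled on the Bethe phase shifts in a box [16].

**Regularity.** Slater determinants of the functions $\sin(\pi nx/L)$ form an eigenbasis of the Dirichlet Laplacian on $\Omega$. Hence $\mathcal D^k=\operatorname{dom}(-\Delta)^{k/2}$ embeds in $H^k(\Omega)$, finite Slater sums are dense in it, and $\mathcal D^2=H^2\cap H_0^1$. Multiplication by a $C^2(\overline\Omega)$ function preserves $\mathcal D^2$. Therefore $f\in\mathcal D^2$ and $(h-E)f\in\mathcal D^2$ imply $f\in\mathcal D^4$. In particular, $\phi_n\in\mathcal D^4$.

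**Boundary identities.** Let $f$ be a finite Slater sum, viewed as a function on $\mathbb R^N$. It is odd across each wall and contact face. Put $\xi_j=2(j-1)$ and $\kappa=2(N-1)/L$, and expand

$$
f_\lambda(x)=f\Big(\frac{x+\lambda\xi}{1+\kappa\lambda}\Big)=\sum_k\lambda^kX_kf(x).
$$

Each $X_k$ is a differential operator of order $k$ with polynomial coefficients, and $X_1=(\xi-\kappa x)\cdot\nabla$. The substitution preserves $x_1=0$ and $x_N=L$, so every $X_kf$ vanishes at the walls.

Near $\Sigma_j$, use as coordinates $r=x_{j+1}-x_j$, the center of the pair, and the other positions. Then $D=2\partial_r$, and $f_\lambda$ is odd in $y=r+2\lambda$. At $r=0$ the term linear in $y$ cancels in the following combination:

$$
f_\lambda-\lambda Df_\lambda=(1-y\partial_y)f_\lambda\big|_{y=2\lambda}=-\tfrac13\lambda^3D^3f+O(\lambda^4).
$$

To compensate the remainder, define

$$
Z=\sum_{i\ne j}\Big(\mathbf 1_{j>i}-\frac{x_j}{L}\Big)\big[(\partial_j-\partial_i)^3+(\partial_j+\partial_i)^3\big].
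$$

At $x_1=0$, the terms with $j=1$ have zero coefficient and the others are even in $\partial_1$. Hence $Zf=0$ there. The same argument applies at $x_N=L$.

The operator $Z-(\partial_{l+1}-\partial_l)^3$ commutes with the exchange of $x_l$ and $x_{l+1}$. It thus maps $f$ to a function vanishing on $\Sigma_l$, so $Zf=D^3f$ on $\Sigma$. With $Y=X_3+Z/3$ we obtain, on $\Sigma$,

$$
X_1f=Df,\qquad X_2f=DX_1f,\qquad Yf=DX_2f. \tag{A1}
$$

By density, these identities and the wall conditions extend to $\mathcal D^2$, $\mathcal D^3$ and $\mathcal D^4$, respectively.

**Interior equations.** Set

$$
\begin{aligned}
u_1&=X_1\phi_0+w_1,\\
u_2&=X_2\phi_0+X_1w_1+w_2,\\
u_3&=Y\phi_0+X_2w_1+X_1w_2+a_3\phi_0 .
\end{aligned}
$$

We choose Dirichlet functions $w_1,w_2$ and numbers $a_1,a_2$ such that

$$
(h-E_0)u_1=a_1\phi_0,\qquad (h-E_0)u_2=a_1u_1+a_2\phi_0. \tag{A2}
$$

The commutator $[h,X_1]=\kappa\Delta-(X_1U)$ gives

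$$
(h-E_0)X_1\phi_0=[2\kappa(U-E_0)-(X_1U)]\phi_0\in\mathcal D^2 .
$$

Choosing $a_1$ to make the source orthogonal to $\phi_0$, we can solve the first equation with $w_1\in\mathcal D^4$. Then $X_2\phi_0+X_1w_1\in H^2$. The equation for $w_2$ thus has an $L^2$ source, and a suitable $a_2$ gives $w_2\in\mathcal D^2$.

The free multiples of $\phi_0$ in $w_1$, $w_2$ and $u_3$ are fixed in turn by requiring $u_k\perp\phi_0$. We have $u_1,u_2\in H^2$ and $u_3\in H^1$. By Eq. (A1),

$$
u_1=D\phi_0,\qquad u_2=Du_1,\qquad u_3=Du_2\qquad\text{on }\Sigma. \tag{A3}
$$

**Residual.** Apply Eq. (2) to $\phi_0$, $u_1$ and $u_2$ in $q_{1/\lambda}(v,\Phi_\lambda)$. All contact terms cancel by Eq. (A3). With $\tilde e=E_0+a_1\lambda+a_2\lambda^2$, Eq. (A2) leaves

$$
(q_{1/\lambda}-\tilde e)(v,\Phi_\lambda)=\lambda^3\big[q_0(v,u_3)+\langle v,R_\lambda\rangle\big]\equiv\lambda^3\langle v,\tilde\ell_\lambda\rangle ,
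$$

where $R_\lambda$ is a polynomial in $\lambda$ with real $L^2$ coefficients. Put $\beta=\langle\Phi_{\bar\lambda},\tilde\ell_\lambda\rangle/\langle\Phi_{\bar\lambda},\Phi_\lambda\rangle$. Then $e=\tilde e+\lambda^3\beta$ and $\ell_\lambda=\tilde\ell_\lambda-\beta\Phi_\lambda$ satisfy Eq. (5).

For $n\ge1$, evaluating $q_0(\phi_n,u_1)$ by Eq. (2) in both orders gives

$$
E_0\langle\phi_n,u_1\rangle=E_n\langle\phi_n,u_1\rangle-K_n .
$$

Also $u_1\neq0$, because its trace $D\phi_0$ is nonzero by Hopf's lemma. This proves Eq. (6).

## Appendix B: Strong-coupling limits

**Coercivity.** There are constants $g_*,c>0$ such that

$$
(q_{g_*}-E_0)(v,v)\ge2c\|v\|_1^2,\qquad v\in\mathcal V_\perp. \tag{B1}
$$

Suppose that normalized $v_k\in\mathcal V_\perp$ satisfied $q_k(v_k,v_k)\le E_0+\omega_1/2$ with $k\to\infty$. They would be bounded in $H^1$, with traces tending to zero. A subsequence would converge weakly in $H^1$ and strongly in $L^2$. Its limit would be a normalized Dirichlet function orthogonal to $\phi_0$ with energy below $E_1$, which is impossible.

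Hence $(q_{g_*}-E_0)(v,v)\ge\frac12\omega_1\|v\|^2$ for some $g_*$. Combining this with $q_{g_*}(v,v)\ge\frac12\|v\|_1^2-C\|v\|^2$ gives Eq. (B1). Testing it on $\phi_1$ shows that $2c\le\omega_1$.

**Initial state.** By Eq. (B1) and min-max, the second level of $H_g$ is at least $E_0+2c$ for $g\ge g_*$. Let $\Phi'$ be the part of $\Phi_{1/g}$ orthogonal to $\Psi_g$. The same combination of bounds, followed by Eq. (5), gives

$$
C^{-1}\|\Phi'\|_1^2\le\big(q_g-e(1/g)\big)(\Phi',\Phi_{1/g})\le Cg^{-3}\|\Phi'\|_1 .
$$

Since $\|\Phi_{1/g}\|=1+O(g^{-2})$, the first part of Eq. (7) follows for a suitable phase of $\Psi_g$.

**Propagator.** Fix $n$. Equations (2) and (A1) give

$$
(q_{-g}-E_n)(v,\phi_n-X_1\phi_n/g)=-g^{-1}(q_0-E_n)(v,X_1\phi_n).
$$

By Eq. (2), the right side is at most $C_n(\|v\|+\|v\|_\Sigma)/g$ in modulus. For $v=(H+i)^{-1}b$ with $\|b\|=1$, Eq. (3) gives $\|v\|_\Sigma\le C\sqrt g$. Therefore $\|(H-E_n)(H-i)^{-1}\phi_n\|\to0$.

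The spectral measure of $\phi_n$ thus concentrates at $E_n$, and $e^{-itH}\phi_n\to e^{-itE_n}\phi_n$. Completeness of the $\phi_n$ proves the second part of Eq. (7).

## Appendix C: Averaging over the coupling

We adapt spectral averaging and weak-$L^1$ resolvent bounds from the theory of random operators [17]. Because our reference energy moves with the coupling, we give the argument in full.

**Complex couplings.** Fix $\eta>0$. For large $|\zeta|$ with $\operatorname{Im}\zeta\ge0$, put $\lambda=-1/\zeta$ and consider the form $Q=q_{-\zeta}-e(\lambda)-i\eta$ on $\mathcal V_\perp$. Analyticity and reality of $e$ give

$$
|e(\lambda)-E_0|\le C/|\zeta|,\qquad |\operatorname{Im}e(\lambda)|\le C\operatorname{Im}\zeta/|\zeta|^2 .
$$

Together with Eq. (B1), this yields

$$
\begin{aligned}
\operatorname{Re}Q(v,v)&\ge(2c-C/|\zeta|)\|v\|_1^2-2|\zeta|\,\|v\|_\Sigma^2,\\
-\operatorname{Im}Q(v,v)&\ge\operatorname{Im}\zeta\,\big(\|v\|_\Sigma^2-C|\zeta|^{-2}\|v\|^2\big).
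\end{aligned}
$$

For $\operatorname{Im}\zeta>0$, add $2|\zeta|/\operatorname{Im}\zeta$ times the second line to the first. The contact terms cancel, and we obtain

$$
|Q(v,v)|\ge\frac{c\operatorname{Im}\zeta}{3|\zeta|}\|v\|_1^2 .
$$

By the Lax-Milgram theorem, $Q$ is invertible as a map $\mathcal V_\perp\to\mathcal V_\perp^*$. It is also invertible for real $\zeta$, since $H^\perp$ is self-adjoint and $\eta>0$.

Let $v\in\mathcal V_\perp$ solve $Q(w,v)=\langle w,\ell_\lambda\rangle$ for all $w\in\mathcal V_\perp$. The function $M(\zeta)=\overline{\langle v,\ell_{\bar\lambda}\rangle}$ is analytic up to and including the real axis. With $C$ independent of $\eta$,

$$
|M(\zeta)|\le\frac{C|\zeta|}{\operatorname{Im}\zeta},\qquad
\operatorname{Im}M(g)=\eta\|v\|^2\ge0\quad(g\text{ real}). \tag{C1}
$$

**Large values of $M$ are rare.** Write $\zeta=A(3/2+z)$, with $z$ in the closed upper unit half-disk. On the arc $|1-z^2|=2\operatorname{Im}z$, so Eq. (C1) bounds $|(1-z^2)M|$ there by a constant $B$. The function

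$$
G(z)=(1-z^2)M+iB
$$

has $\operatorname{Im}G\ge0$ on the whole boundary, and hence inside. Also $|G(i/2)|\le C$.

For $\tau>0$, the harmonic function $\operatorname{Re}[G/(G+i\tau)]$ is nonnegative. It is at least $1/2$ wherever $|G|\ge\tau$, and at most $C/\tau$ at $z=i/2$. Harmonic measure seen from $i/2$ has a density bounded below on $[-\frac12,\frac12]$. The part of this interval where $|G|\ge\tau$ therefore has length at most $C/\tau$. Since $|G|\ge\frac34|M|-B$ there,

$$
\big|\{g\in[A,2A]:|M(g)|>\tau\}\big|\le CA/\tau. \tag{C2}
$$

For $\tau\le4B$ this holds trivially after enlarging $C$.

**Corrected state.** For real $\zeta=g$, put $\psi=\Phi-\lambda^3v$. Equation (5) and the definition of $v$ give

$$
(q_{-g}-e)(w,\psi)=-i\eta\lambda^3\langle w,v\rangle\quad(w\in\mathcal V_\perp),\qquad
(q_{-g}-e)(\Phi,\psi)=-\lambda^6M .
$$

Every $w\in\mathcal V$ equals $\langle\phi_0,w\rangle\Phi+w'$, with $w'\in\mathcal V_\perp$ and $\|w'\|\le C\|w\|$. Hence $\psi$ lies in the domain of $H$. With $\theta^2=|M|/(\eta g^6)$, Eq. (C1) gives

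$$
\|\Phi-\psi\|\le\theta,\qquad \|(H-e)\psi\|\le\eta\,(C\theta+\theta^2).
$$

It follows that $b_\eta\le\|\Phi-\psi\|+\|(H-e)\psi\|/\eta\le C\theta$ when $\theta\le1$. For $\theta>1$ the same bound follows from $b_\eta\le\|\Phi\|$. Thus $b_\eta>\varepsilon$ requires $|M|>\eta\varepsilon^2A^6/C$, and Eq. (C2) proves Eq. (12).

## Appendix D: Motion of the bound-state levels

Equation (15) is an estimate of Wegner type [18]. Let $\mu_n(g)$ be the ordered eigenvalues of $H^\perp$. They are continuous and piecewise analytic [19], with $\mu_n'=-\|v\|_\Sigma^2$ for a normalized eigenvector $v$.

**Speed.** Suppose that $|\mu_n-E_0|\le c$. Since $v\perp\phi_0$ and $\mu_n\le E_1-c$, the equation $(h-\mu_n)f=v$ has a solution $f\in\mathcal D^2$ with $f\perp\phi_0$ and $\|f\|_{H^2}\le C$. Let $\tilde f=X_1f-\langle\phi_0,X_1f\rangle\phi_0$. This function lies in $\mathcal V_\perp$ and equals $Df$ on $\Sigma$.

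Testing the eigenvalue equation against $f$ gives $\langle v,Df\rangle_\Sigma=1$, by Eq. (2). Testing it against $\tilde f$ then gives

$$
g=(q_0-\mu_n)(v,\tilde f)\le C\|v\|_1 .
$$

On the other hand, Eq. (B1) implies $(g+g_*)\|v\|_\Sigma^2\ge c\|v\|_1^2$. Hence $\mu_n'\le-g/C$.

**Number.** Extend functions symmetrically to $[0,L]^N$. For a point $x$ in an interval $I$ of length $a$,

$$
|v(x)|^2\le2a\int_I|v'|^2+\frac2a\int_I|v|^2 .
$$

Applying this to each contact term with $a=1/(8Ng)$ gives

$$
(q_{-g}-E_0-c)(v,v)\ge\tfrac14\|\nabla v\|^2-Cg^2\int_\Lambda|v|^2-C\|v\|^2,
$$

where $\Lambda=\{\min_{i<j}|x_i-x_j|\le a\}$.

Cover $\Lambda$ by $O(g^{N-1})$ cubes of a grid whose spacing is a small multiple of $1/g$. Also divide the box into a fixed number of sufficiently small cubes. If $v\neq0$ has zero mean on every cube of both families, the Poincaré inequality makes the right side positive. By min-max, $H$ and hence $H^\perp$ have $O(g^{N-1})$ levels at or below $E_0+c$.

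**Measure.** Each $\mu_n$ is nonincreasing, so the couplings with $|\mu_n-E_0|\le c$ form an interval. On its intersection with $[A,2A]$ we have $(\mu_n-e)'\le-A/C$, because $de/dg=O(g^{-2})$. For $\eta\le c/2$, each level therefore lies within $\eta$ of $e$ on a set of length at most $C\eta/A$. Only the $O(A^{N-1})$ levels with $\mu_n(2A)\le E_0+c$ contribute. Summing over them proves Eq. (15).

## Appendix E: Generic absence of crossings

We follow the von Neumann-Wigner argument in its infinite-dimensional form [20]. Consider the pairs $(g,U)\in\mathbb R\times C^3(\overline\Omega)$ at which a specified group of $d\ge2$ consecutive levels, and no other level, shares one energy. Near such a pair, choose a smooth real orthonormal basis $\psi_1,\dots,\psi_d$ of the corresponding spectral subspace [19].

Let $m_{ab}=q_{-g}(\psi_a,\psi_b)$. Degeneracy of the whole group requires $m_{11}-m_{22}=m_{12}=0$. At the base point, the variations of these two functions with $U$ are

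$$
\int\delta U\,(\psi_1^2-\psi_2^2),\qquad\int\delta U\,\psi_1\psi_2 .
$$

They are linearly independent. Otherwise an indefinite quadratic form in $\psi_1,\psi_2$ would vanish identically. Factoring it would give a nonzero eigenfunction vanishing on an open set, contrary to unique continuation.

By separability, countably many smooth submanifolds of codimension two cover all degenerate pairs. On each, the projection $(g,U)\mapsto U$ is Fredholm of index $-1$. The Sard-Smale theorem [21] implies that a smooth Fredholm map of negative index between separable Banach manifolds has meager image. Outside a meager set of potentials, there is therefore no degeneracy at any $g$.

## Appendix F: Harmonic estimate

For two bosons in a harmonic well, the relative Hamiltonian in the TG limit is $-\partial_r^2+\omega^2r^2/4$ on odd functions. Its eigenfunctions $\varphi_n$, normalized on the line, satisfy

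$$
\omega_n=2n\omega,\qquad
\varphi_n'(0)^2=\frac{2}{\sqrt\pi}\Big(\frac\omega2\Big)^{3/2}(2n+1)c_n,\qquad c_n=4^{-n}\binom{2n}{n}.
$$

Here $K_n=4\varphi_n'(0)\varphi_0'(0)$. Using $\sum_{n\ge1}c_n/n=2\ln2$ and $\sum_{n\ge1}c_n/n^2=\pi^2/6-2\ln^22$, we find

$$
\chi=\frac{2\omega}{\pi}\sum_{n\ge1}\frac{(2n+1)c_n}{n^2}
=\frac{2\omega}{\pi}\Big(4\ln2+\frac{\pi^2}{6}-2\ln^22\Big)\approx2.2\,\omega .
$$
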